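\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exactly how long is the Chaos Game?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jurga and Morris showed that the chaos game on a self-similar set with the open set condition typically needs between $\delta^{-t}\log\log(1/\delta)$ and $\delta^{-t}(\log\log(1/\delta))^2$ steps to become $\delta$-dense. We prove that the lower bound is the true order, both in expectation and almost surely. This follows from a formula for the waiting time which holds for every system of bi-Lipschitz contractions, with arbitrary overlaps and with Gibbs as well as Bernoulli probabilities. The formula also yields first-order asymptotics: for strongly separated self-similar sets we find the leading constant and decide when the strong law of large numbers holds.

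\medskip
\noindent MSC2020 Primary: 28A80; Secondary: 37A50, 60J05.
\end{abstract}

\maketitle

\section{Introduction}

A finite family $(S_1,\ldots,S_N)$ of contractions of a closed subset of $\R^d$ is called an \emph{iterated function system} (IFS). Its \emph{attractor} is the only nonempty compact set $F$ for which $F=\bigcup_i S_iF$, see \cite{Hu81}. Barnsley's \emph{chaos game} \cite{Ba88} draws $F$ by starting from a point $x_0=v\in F$, choosing indices $i_1,i_2,\ldots$ independently according to a probability vector $(p_1,\ldots,p_N)$ with positive entries, and plotting the points $x_n:=S_{i_n}x_{n-1}$. The picture is complete at resolution $\delta$ at the \emph{waiting time}
\[W_{\delta,v}:=\inf\Big\{n\geq 1\colon F\subseteq \bigcup_{j=1}^n B(x_j,\delta)\Big\},\]
where, as everywhere in this article, balls are closed.

Suppose for now that $N\geq2$, that each $S_i$ is a similitude of $\R^d$ with ratio $r_i$, and that the \emph{open set condition} (OSC) holds: some nonempty open set $U$ contains its images $S_iU$, and these are pairwise disjoint. Put
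\[t:=\max_{i}\frac{\log p_i}{\log r_i},\qquad \J:=\Big\{i\colon \frac{\log p_i}{\log r_i}=t\Big\}.\]
Jurga and Morris \cite{JuMo21} proved that $\E W_{\delta,v}$ has order $\delta^{-t}\log(1/\delta)$ when $|\J|\geq2$. In the typical case $|\J|=1$ they placed it between constant multiples of $\delta^{-t}\log\log(1/\delta)$ and $\delta^{-t}(\log\log(1/\delta))^2$. They asked for the exact rate, for the almost sure behaviour, and for extensions to overlapping systems, to maps other than similitudes, and to deterministic dynamics.

Later work has widened the setting while allowing logarithmic losses. B\'ar\'any, Jurga and Kolossv\'ary \cite{BaJuKo23} treated general contractions whose attractor has positive lower dimension. They identified the almost sure growth exponent of $W_{\delta,v}$ as the Minkowski dimension of the stationary measure, and estimated $\E W_{\delta,v}$ with logarithmic corrections on both sides; see \cite{Zh24} for exponents in $\psi$-mixing systems. For expanding interval maps, Jurga and Todd \cite{JuTo25} determined the expected cover time to within a factor $\log(1/\delta)$. They obtained the exact order for Ahlfors regular measures under a mild condition on the branches, and raised the question of a limiting constant. The absence of sharp asymptotics for multifractal measures is noted again in \cite{JuTo26}.

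Our first result closes the gap in \cite{JuMo21}. Let $\Lambda(\delta):=\log\log(1/\delta)$ if $|\J|=1$, and $\Lambda(\delta):=\log(1/\delta)$ otherwise.

\begin{thm}\label{order}
For an IFS of similitudes satisfying the OSC there exists $C>0$ such that, for all sufficiently small $\delta$ and all $v\in F$,
\[C^{-1}\delta^{-t}\Lambda(\delta)\leq \E W_{\delta,v}\leq C\delta^{-t}\Lambda(\delta).\]
For each $v$, almost surely $W_{\delta,v}$ itself satisfies these bounds for all sufficiently small $\delta$.
\end{thm}

We deduce this from a theorem which needs neither similitudes, nor separation, nor independence. Let $(S_1,\ldots,S_N)$ be any IFS, and let $(i_n)_{n\in\mathbb Z}$ be a stationary sequence in $\I:=\{1,\ldots,N\}$ in which every index has positive probability. Write $\F_n:=\sigma(i_j\colon j\leq n)$. We assume that there are $K\geq1$ and $\psi_n\to0$ such that, for all $n\geq0$ and all events $A\in\F_0$ and $E\in\sigma(i_j\colon j>n)$ of positive probability,
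\begin{equation}\label{mixing}
K^{-1}\leq\frac{\P(A\cap E)}{\P(A)\P(E)}\leq K,\qquad \left|\frac{\P(A\cap E)}{\P(A)\P(E)}-1\right|\leq\psi_n.
\end{equation}
This is true of independent indices, and of Gibbs measures for H\"older potentials on the full shift \cite[Chapter 1]{Bo75}. The starting point $v\in F$ may be any $\F_0$-measurable random variable. The \emph{stationary orbit} is $\xi_n:=\lim_{j\to\infty}S_{i_n}S_{i_{n-1}}\cdots S_{i_{n-j}}z$, which does not depend on $z\in F$, and $\mu$ denotes the law of $\xi_0$. We assume that for some $H>0$ and $\beta\in(0,1]$,
\begin{equation}\label{frostman}
\mu(B(y,r))\leq Hr^\beta\qquad\text{for all }y\in\R^d,\ r>0.
\end{equation}
This is automatic if the maps are bi-Lipschitz on $F$ and $F$ is not a point (Lemma \ref{bilip}). It therefore holds for all nontrivial self-similar, self-conformal and invertible self-affine systems, however they overlap.

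A \emph{$\delta$-packing} is a nonempty set $Y\subseteq F$ whose points are at mutual distances greater than $2\delta$. Its \emph{weight} is $\max_{y\in Y}\mu(B(y,\delta))$. Collecting $k$ coupons, each of probability $m$, takes about $m^{-1}\log k$ independent trials, and this suggests defining
\[\T(\delta):=\sup\left\{\frac{\log(k+1)}{m}\colon\text{some $\delta$-packing has $k$ points and weight }m\right\}.\]
We also put $M(\delta):=\inf_{y\in F}\mu(B(y,\delta))$ and $\Gamma(\delta):=M(\delta)\T(\delta)$, so that $\Gamma(\delta)\geq\log2$. Our main result is the following.

\begin{thm}\label{general}
Assume \eqref{mixing} and \eqref{frostman}. There exists $C>0$ such that, for all sufficiently small $\delta$ and all $v$,
\begin{equation}\label{comparable}
C^{-1}\T(\delta)\leq\E W_{\delta,v}\leq C\T(\delta).
\end{equation}
Moreover, for each $\eps\in(0,\frac12]$ there exist $C_\eps,c_\eps>0$ such that, for all sufficiently small $\delta$, all $v$ and all $u\geq0$,
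\begin{gather}
\P\big(W_{\delta,v}>(1+\eps)\T((1-\eps)\delta)+u\big)\leq C_\eps\exp(-c_\eps uM(\delta)),\label{uppertail}\\
\P\big(W_{\delta,v}<(1-\eps)\T((1+\eps)\delta)\big)\leq C_\eps\exp\big(-e^{c_\eps\Gamma(\delta)}\big),\label{lowertail}\\
(1-\eps)\T((1+\eps)\delta)-\frac{C_\eps}{M(\delta)}\leq\E W_{\delta,v}\leq(1+\eps)\T((1-\eps)\delta)+\frac{C_\eps}{M(\delta)}.\label{mean}
\end{gather}
\end{thm}

If $\Gamma(\delta)\to\infty$, as happens in Theorem \ref{order}, these bounds determine the waiting time to first order, up to an arbitrarily small relative change in $\delta$. In particular $\E W_{\delta,v}\sim\T(\delta)$ outside a set of scales of zero logarithmic density, as we check at the end of \S\ref{bounds}. Overlaps can produce other behaviour. For the maps $(x+i-1)/2$, $i=1,2,3$, with probabilities $(\frac14,\frac12,\frac14)$, the measure $\mu$ has density $\min\{x,2-x\}$ on $[0,2]$. A $\delta$-packing with $k$ points then has weight at least $ck\delta^2$, and so $\E W_{\delta,v}$ has order $\delta^{-2}=\delta^{-t}$ with no logarithmic factor at all.

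Theorem \ref{general} also applies to deterministic systems. Let $f$ be a uniformly expanding map of $[0,1]$ with finitely many full $C^2$ branches, let $\mu$ be the invariant Gibbs measure of a H\"older potential, and let the $S_i$ be the inverse branches. Choosing $(i_0,i_{-1},\ldots)$ to be the itinerary of a $\mu$-random point, we have almost surely $\{\xi_1,\ldots,\xi_n\}=\{x,f(x),\ldots,f^{n-1}(x)\}$ with $x=\xi_n$. The cover time of $(f,\mu)$ therefore has the law of $W_{\delta,\xi_0}$, and \eqref{comparable} gives its exact order for all the systems considered in \cite{JuTo26}. If $\mu$ is absolutely continuous then its density $h$ is continuous and positive, and evaluating $\T$ in \eqref{mean} shows that the expected cover time is asymptotic to $\log(1/\delta)/(2\delta\min h)$. This answers the question of \cite{JuTo25} about a limiting constant for these maps.

We return to the setting of Theorem \ref{order}. Recall that $\mu$ is \emph{doubling} if $\mu(B(y,2r))\leq C\mu(B(y,r))$ for all $y\in F$ and $r>0$. This is so for the natural probabilities $p_i=r_i^s$, where $\sum_ir_i^s=1$, because $\mu(B(y,r))$ is then comparable to $r^s$ for small $r$ \cite{Hu81}.

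\begin{thm}\label{strong}
In the setting of Theorem \ref{order} suppose that $\mu$ is doubling. Then $\E W_{\delta,v}\sim\T(\delta)$ uniformly in $v$, and $W_{\delta,v}/\T(\delta)\to1$ in probability, as $\delta\to0$. If $|\J|\geq2$ then $W_{\delta,v}/\T(\delta)\to1$ almost surely. If $|\J|=1$ then almost surely
\[1=\liminf_{\delta\to0}\frac{W_{\delta,v}}{\T(\delta)}<\limsup_{\delta\to0}\frac{W_{\delta,v}}{\T(\delta)}<\infty.\]
\end{thm}

Under \emph{strong separation}, meaning that $g:=\min_{i\neq j}\dist(S_iF,S_jF)>0$, we can evaluate $\T$. Define $\alpha\geq0$ by $\sum_{j\in\J}r_j^\alpha=1$, and put $\rho_i:=p_ir_i^{-t}$. Thus $\rho_i\geq1$, with equality precisely for $i\in\J$. For a word $\kk$ of length $|\kk|$ we write $r_\kk$, $p_\kk$ and $\rho_\kk$ for the products over its letters. Let $G$ be the closed multiplicative subgroup of $(0,\infty)$ generated by $\{r_j\colon j\in\J\}$, and let
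\[\Phi(\delta):=\inf\{r^{-t}M(r)\colon r\in\delta G,\ r<g\}.\]

\begin{thm}\label{constant}
In the setting of Theorem \ref{order} suppose that strong separation holds. Then $\mu$ is doubling, $\Phi$ is positive, continuous and $G$-invariant, and
\begin{align*}
\E W_{\delta,v}&\sim\frac{\alpha}{\Phi(\delta)}\,\delta^{-t}\log(1/\delta)&&\text{if }|\J|\geq2,\\
\E W_{\delta,v}&\sim\max_{\kk}\frac{|\kk|}{\rho_\kk\Phi(\delta/r_\kk)}\,\delta^{-t}\log\log(1/\delta)&&\text{if }|\J|=1,
\end{align*}
where the maximum is over nonempty words in the alphabet $\I\setminus\J$.
\end{thm}

The coefficient is thus constant if $G=(0,\infty)$, and periodic in $\log\delta$ otherwise. For the middle-thirds Cantor set with $p_1<p_2$ one has $M(3^{-n})=p_1^n$ and $\Phi(3^{-n})=1$, so that
\[\E W_{3^{-n},v}\sim p_1^{-n}\log n\cdot\max_{q\geq1}q(p_1/p_2)^q.\]
This example also explains Theorem \ref{order}. There are about $n^q$ pieces of generation $n$ whose address contains $q$ twos, and each has measure $p_1^n(p_2/p_1)^q$. Collecting them takes time about $q(p_1/p_2)^qp_1^{-n}\log n$. The extra factor in \cite{JuMo21} comes from treating all pieces with $q$ up to a multiple of $\log n$ as though they were as light as the lightest.

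To prove Theorem \ref{general} we work with balls directly rather than with a symbolic Markov chain. The upper bound is a second moment estimate for hitting times followed by a union bound, and rests on the fact that only boundedly many balls admit very quick returns. For the lower bound we use the deletion method to thin a packing until quick passages between its balls are rare, and then compare with a coupon collector. This refines the use of Matthews' method \cite{Ma88} on mutually distant targets in \cite{JuMo21,JuTo25}. The induction in that comparison is modelled on the proof of the Lov\'asz local lemma; for this and for deletion see \cite{AlSp16}. Precise results for the collection of equally likely words go back to M\'ori \cite{Mo90}, and coverings by independent random balls are studied in \cite{Al22,Pe23,ReSa16}. Theorem \ref{general} is proved in \S\ref{stationary} and \S\ref{bounds}, and the other three theorems in \S\ref{selfsimilar}. What remains open is listed in \S\ref{future}.

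\section{Comparison with the stationary orbit}\label{stationary}

In this section and the next we assume \eqref{mixing} and \eqref{frostman}, except that Lemma \ref{bilip} does not assume \eqref{frostman}. Let $D:=\diam F$, and let $\gamma\in(0,1)$ be a common Lipschitz constant for the maps. For a word $\jj=j_1\cdots j_n$ put $S_\jj:=S_{j_1}\cdots S_{j_n}$. We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The constant may depend on the IFS, on the law of $(i_n)$ and on any parameter $\eps$ or $\eta$ that has been fixed, but never on $\delta$, $v$ or a packing. The same applies to the meaning of ``small $\delta$''.

Clearly $\T$ is non-increasing and $M$ is non-decreasing. The first result shows that multiplying $\delta$ by a constant changes each of them by a bounded factor, and that the lightest ball is never alone.

\begin{prop}\label{scaling}
\begin{enumerate}[(i)]
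\item We have $M(\gamma\delta)\gtrsim M(\delta)>0$ and $\T(\gamma\delta)\lesssim\T(\delta)<\infty$.
\item For each $k\geq1$ there exists $C_k$ such that, for small $\delta$, some $\delta$-packing has $k$ points and weight at most $C_kM(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_*:=K^{-1}\min_i\P(i_1=i)$. Since $\xi_1=S_{i_1}\xi_0$ has law $\mu$, \eqref{mixing} gives
\begin{equation}\label{push}
\mu(B(S_iy,\gamma r))\geq p_*\mu(B(y,r))\qquad(y\in F,\ i\in\I).
\end{equation}
Hence $M(\gamma\delta)\geq p_*M(\delta)$. As $M(D)=1$, it follows that $M$ is positive and $\T$ is finite. Given a $\gamma\delta$-packing with $k$ points and weight $m$, at least $k/N$ of its points lie in a single set $S_iF$. Choosing one preimage of each gives a $\delta$-packing of weight at most $m/p_*$. Since $(1+k/N)^N\geq1+k$, we obtain $\T(\gamma\delta)\leq(N/p_*)\T(\delta)$.

For (ii), let $Y$ be a maximal $\delta$-packing. Every point of $F$ is within $2\delta$ of $Y$, so \eqref{frostman} gives $|Y|\geq k$ for small $\delta$. Draw an arrow from $y\in Y$ to $y'\in Y$ if $|S_iy-y'|\leq4\delta$ for some $i$. This graph is strongly connected: some orbit started at $y$ ends within $2\delta$ of $y'$, and replacing its points by points of $Y$ within $2\delta$ gives a path.

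Let $R:=3+4/(1-\gamma)$. Choose $x\in F$ with $\mu(B(x,R\delta))\leq2M(R\delta)$, and $y'\in Y$ within $2\delta$ of $x$. By strong connectivity, at least $k$ vertices $y$ have a path to $y'$ of length at most $k$. Each such path provides a word $\jj$ with $|\jj|\leq k$ and $|S_\jj y-y'|\leq4\delta/(1-\gamma)$. By \eqref{push} and (i),
\[p_*^k\mu(B(y,\delta))\leq\mu(B(S_\jj y,\delta))\leq\mu(B(x,R\delta))\lesssim M(\delta).\qedhere\]
\end{proof}

We next record how the orbit forgets its past. Given $\eta\in(0,\frac1{10}]$, let $L$ be the least positive integer with $2\gamma^LD\leq\eta\delta$. For small $\delta$ we have $L\approx\log(1/\delta)$, $\gamma^L\approx\delta$ and $\psi_L\leq\eta$. Fix $z\in F$, and for $n\geq L$ put $\zeta_n:=S_{i_n}\cdots S_{i_{n-L+1}}z$. Then
\begin{equation}\label{zeta}
|\zeta_n-x_n|\leq\eta\delta/2,\qquad|\zeta_n-\xi_n|\leq\eta\delta/2,
\end{equation}
and $\zeta_n$ is measurable with respect to $\sigma(i_j\colon j>L)$ when $n\geq2L$. We write $\P_0:=\P(\,\cdot\mid\F_0)$.

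\begin{lma}\label{forget}
For small $\delta$ and all $v$, $y$ and $r>0$,
\begin{enumerate}[(i)]
\item $\P_0(x_n\in B(y,r))\lesssim r^\beta+\gamma^{\beta n}$ for $n\geq1$;
\item $\P_0(x_n\in B(y,r))\leq(1+\eta)\mu(B(y,r+\eta\delta))$ for $n\geq2L$.
\end{enumerate}
\end{lma}

\begin{proof}
The point $S_{i_n}\cdots S_{i_1}z$ is within $\gamma^nD$ of both $x_n$ and $\xi_n$. The first part of \eqref{mixing} therefore bounds the probability in (i) by $K\mu(B(y,r+2\gamma^nD))$, and we apply \eqref{frostman}. For (ii), argue in the same way with $\zeta_n$, using \eqref{zeta} and the second part of \eqref{mixing}.
\end{proof}

By stationarity, an estimate for $\P_0$ which holds for all $v$ may be applied afresh from any fixed time, and hence from any finite stopping time. We do so without further comment.

Finally we justify the claim made after \eqref{frostman}. The argument is standard for self-similar measures; compare \cite{FeLa09}.

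\begin{lma}\label{bilip}
If $D>0$ and each $S_i$ is bi-Lipschitz on $F$, then \eqref{mixing} implies \eqref{frostman}.
\end{lma}

\begin{proof}
Choose $b\in(0,1)$ with $|S_ix-S_iy|\geq b|x-y|$ on $F$ for all $i$. Choose words $\kk,\kk'$ of a common length $n$ such that $\Delta:=\dist(S_\kk F,S_{\kk'}F)>0$. Divide $i_0i_{-1}i_{-2}\cdots$ into blocks $\jj_0,\jj_1,\ldots$ of length $n$, and let $E\subseteq F$ be a Borel set with $\diam E<\Delta b^{nl}$. For $j<l$ the preimage of $E$ in $F$ under $S_{\jj_0\cdots\jj_{j-1}}$ has diameter less than $\Delta$, so it misses $S_\kk F$ or $S_{\kk'}F$. Given $\jj_0,\ldots,\jj_{j-1}$, the event $\xi_0\in E$ thus forbids one of the values $\kk,\kk'$ of $\jj_j$. By \eqref{mixing} each of these values has conditional probability at least some constant $c>0$. Hence $\mu(E)\leq(1-c)^l$, which implies \eqref{frostman}.
\end{proof}

\section{Bounds on the waiting time}\label{bounds}

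Define the hitting time $\tau(A):=\inf\{n\geq1\colon x_n\in A\}$. We bound $W_{\delta,v}$ from above by the hitting times of slightly shrunken balls centred on a fine net, and from below by those of the balls in a packing.

\subsection{Proof of the upper bound}

A ball of measure $a$ is hit at rate almost $a$, unless it lies close to a periodic point of small period.

\begin{lma}\label{hitting}
For each $\eta\in(0,\frac1{10}]$ there are $c>0$ and a finite set $Z\subset F$ such that, for small $\delta$ and all $y\in F$, $0<r\leq\delta$ and $u\geq0$,
\[\P\big(\tau(B(y,r+\eta\delta))>u\big)\leq\exp\big(1-\theta u\mu(B(y,r))\big),\]
where $\theta=1-3\eta$ if $\dist(y,Z)>2\delta/(1-\gamma)$, and $\theta=c$ otherwise.
\end{lma}

\begin{proof}
Put $A:=B(y,r)$, $a:=\mu(A)$ and $\ell:=\lceil2L/\eta\rceil$. Let $X$ be the number of $n\in(2L,2L+\ell]$ for which $\xi_n\in A$. By stationarity,
\[\E X=\ell a,\qquad\E X^2\leq\ell a(1+2V),\qquad\text{where }V:=\sum_{j=1}^\ell\P(\xi_j\in A\mid\xi_0\in A).\]
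By Lemma \ref{forget}(i) with $v=\xi_0$, the $j$th term of $V$ is $\lesssim\delta^\beta+\gamma^{\beta j}$. Since $\ell\delta^\beta\to0$, we have $V\lesssim1$, and there is $J=J(\eta)$ such that for small $\delta$ the terms with $j>J$ sum to at most $\eta/2$.

Let $Z$ be the set of fixed points of the maps $S_\jj$ with $1\leq|\jj|\leq J$. If a term with $j\leq J$ is nonzero, then one of these maps sends a point of $A\cap F$ into $A$. In that case $|S_\jj y-y|\leq2\delta$, so $\dist(y,Z)\leq2\delta/(1-\gamma)$. For all other $y$ we therefore have $2V\leq\eta$.

By the Cauchy--Schwarz inequality, $\P(X>0)\geq\ell a/(1+2V)$. Consider the event that $\zeta_n\in B(y,r+\eta\delta/2)$ for some $n\in(2L,2L+\ell]$. It belongs to $\sigma(i_j\colon j>L)$, and by \eqref{zeta} it contains $\{X>0\}$ and forces $\tau(B(y,r+\eta\delta))\leq2L+\ell$. So \eqref{mixing} gives
\[\P_0\big(\tau(B(y,r+\eta\delta))\leq2L+\ell\big)\geq q:=\frac{(1-\eta)\ell a}{1+2V}.\]
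Applying this to successive blocks of length $2L+\ell\leq(1+\eta)\ell$, we bound the probability in the statement by
\[(1-q)^{\lfloor u/(2L+\ell)\rfloor}\leq\exp\left(1-\frac{(1-\eta)ua}{(1+\eta)(1+2V)}\right).\]
The lemma follows, since $(1-\eta)/(1+\eta)^2\geq1-3\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{uppertail}]
Put $\eta:=\eps/10$ and $r:=(1-2\eta)\delta$. Let $\{y_1,y_2,\ldots\}$ be a maximal subset of $F$ with mutual distances greater than $\eta\delta$, ordered so that $a_j:=\mu(B(y_j,r))$ is non-decreasing. Then
\[W_{\delta,v}\leq\max_j\tau(B(y_j,r+\eta\delta)).\]
By comparing volumes, a ball of radius $2\delta$ contains at most $Q=Q(\eta,d)$ of the points $y_j$. Greedy selection from $y_1,\ldots,y_j$ thus gives an $r$-packing with at least $j/Q$ points and weight at most $a_j$. Hence
\[a_j\T(r)\geq\log(1+j/Q).\]
Only boundedly many $y_j$ lie within $2\delta/(1-\gamma)$ of $Z$. Since $a_j\geq M(r)$ and $(1+\eps)(1-3\eta)\geq1+\eta$, Lemma \ref{hitting} yields
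\[\P\big(W_{\delta,v}>(1+\eps)\T(r)+u\big)\lesssim e^{-cuM(r)}+e^{-(1-3\eta)uM(r)}\sum_{j\geq1}(1+j/Q)^{-1-\eta}.\]
The series converges, $\T(r)\leq\T((1-\eps)\delta)$, and $M(r)\gtrsim M(\delta)$ by Proposition \ref{scaling}(i). This proves \eqref{uppertail}.
\end{proof}

\subsection{Proof of the lower bound}

The main step is the following proposition. Its last assertion will be needed only for Theorem \ref{strong}.

\begin{prop}\label{collector}
Let $\eps\in(0,\frac12]$ and $\eta:=\eps/10$. There exists $k_0$ such that the following holds for small $\delta$. If some $(1+\eps)\delta$-packing has $k\geq k_0$ points and weight $m$, then
\begin{equation}\label{coupon}
\P\left(W_{\delta,v}<(1-\eps)\frac{\log(k+1)}m\right)\leq\exp(-k^\eta).
\end{equation}
If in addition $km<\log(k+1)$, then there are stopping times $\sigma\leq\sigma'\leq W_{\delta,v}$ such that \eqref{coupon} holds with $\sigma$ in place of $W_{\delta,v}$, and $\P(\sigma'-\sigma>u\mid\F_\sigma)\geq\frac12e^{-2mu}$ for all $u\geq0$.
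\end{prop}

\begin{proof}
Let the packing be $\{y_1,\ldots,y_k\}$. The balls $A_j:=B(y_j,\delta)$ are disjoint, and each has been visited by time $W_{\delta,v}$. In particular $W_{\delta,v}\geq k$, so we may assume that $km<\log(k+1)$. We then have
\begin{equation}\label{light}
Lkm\lesssim(\log k)^2.
\end{equation}
Indeed, if $k\geq\delta^{-\beta/2}$ then $L\lesssim\log k$. Otherwise \eqref{frostman} gives $Lkm\lesssim L\delta^{\beta/2}\lesssim1$.

\smallskip
\emph{Step 1: thinning the packing.} Define
\[q_{jl}:=K\sum_{n=1}^{2L}\P\big(S_{i_n}\cdots S_{i_1}y_j\in B(y_l,2\delta)\big).\]
When $v\in A_j$, the point $x_n$ is within $\delta$ of $S_{i_n}\cdots S_{i_1}y_j$, so that $\P_0(\tau(A_l)\leq2L)\leq q_{jl}$ by \eqref{mixing}. No point lies in more than $3^d$ of the balls $B(y_l,2\delta)$, and $\delta\lesssim\gamma^{n/2}$ for $n\leq2L$. Lemma \ref{forget}(i) therefore gives
\[\sum_lq_{jl}\lesssim\sum_{n=1}^{2L}\min\{1,k\gamma^{\beta n/2}\}\lesssim\log k.\]
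Let $R\approx\log k$, with $R\geq1$, be an upper bound for all these row sums.

Select each index independently with probability $\eta/(2R)$. Then delete each selected $j$ for which the sum of $q_{jl}$ over the selected $l\neq j$ exceeds $\eta$. By Markov's inequality a selected index is deleted with conditional probability at most $\frac12$, so for some outcome at least $k\eta/(4R)$ indices survive. Taking $k_0$ large, passing to a subset and using \eqref{light}, we obtain a set $I$ of exactly $h:=\lceil k^{1-\eta}\rceil$ indices such that
\begin{equation}\label{thin}
\sum_{l\in I\setminus\{j\}}q_{jl}\leq\eta\quad\text{for all }j\in I,\qquad\text{and}\qquad4Lhm\leq\eta.
\end{equation}

\smallskip
\emph{Step 2: the time to reach a new ball.} Suppose that $v\in A_j$ with $j\in I$, and let $A$ be a union of $b\geq1$ of the balls $A_l$ with $l\in I\setminus\{j\}$. With $m':=m/(1-4\eta)$, we claim that
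\begin{equation}\label{survive}
\P_0(\tau(A)>u)\geq(1-\eta)e^{-bm'u}\qquad(u\geq0).
\end{equation}
Put $a_n:=\P_0(\tau(A)>n)$. By \eqref{thin}, $a_{2L}\geq1-\eta$. For $n>2L$, Lemma \ref{forget}(ii) applied from time $n-2L$ gives
\[a_{n-1}-a_n\leq\P_0\big(\tau(A)>n-2L,\ x_n\in A\big)\leq(1+\eta)bm\,a_{n-2L}.\]
Let $\lambda:=(1+\eta)bm/(1-\eta)^2$, and note that $2L\lambda\leq\eta$ by \eqref{thin}. We show by induction that $a_n\geq(1-\lambda)a_{n-1}$ for all $n>2L$. If this holds at all earlier times exceeding $2L$, then
\[a_{n-1}\geq(1-\eta)(1-\lambda)^{2L}a_{n-2L}\geq(1-\eta)^2a_{n-2L};\]
here, when $n<4L$, we have used $a_{2L}\geq1-\eta\geq(1-\eta)a_{n-2L}$. Hence $a_{n-1}-a_n\leq\lambda a_{n-1}$, which completes the induction. It follows that $a_n\geq(1-\eta)(1-\lambda)^n$ for all $n\geq0$. Since $-\log(1-\lambda)\leq\lambda/(1-\eta)\leq bm'$, this proves \eqref{survive}.

\smallskip
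\emph{Step 3: collecting the balls.} For $0\leq b<h$ let $\sigma_b$ be the first time $n\geq1$ at which exactly $b$ of the balls $A_j$, $j\in I$, are still unvisited. Then $\sigma_{h-1}<\cdots<\sigma_0\leq W_{\delta,v}$. At time $\sigma_b$ the orbit is in a ball which it has just visited, so \eqref{survive} gives
\begin{equation}\label{gaps}
\P(\sigma_{b-1}-\sigma_b>u\mid\F_{\sigma_b})\geq(1-\eta)e^{-bm'u}\qquad(1\leq b<h).
\end{equation}
Put $\theta:=k^\eta$. Integrating \eqref{gaps} shows that
\[\E\big(e^{-\theta m'(\sigma_{b-1}-\sigma_b)}\mid\F_{\sigma_b}\big)\leq1-\frac{(1-\eta)\theta}{b+\theta}.\]
Conditioning successively for $b=2,\ldots,h-1$, we find for large $k_0$ that
\[\E e^{-\theta m'\sigma_1}\leq\exp\left(-(1-\eta)\theta\log\frac{h+\theta}{2+\theta}\right)\leq\exp\big(-(1-4\eta)\theta\log(k+1)\big).\]
By Markov's inequality,
\[\P\big(m'\sigma_1\leq(1-5\eta)\log(k+1)\big)\leq\exp(-\eta\theta\log(k+1))\leq\exp(-k^\eta).\]
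As $(1-5\eta)(1-4\eta)\geq1-\eps$, this is \eqref{coupon} for $\sigma:=\sigma_1$, and hence also for $W_{\delta,v}$. The remaining assertion holds with $\sigma':=\sigma_0$, by \eqref{gaps} with $b=1$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{general}]
Choose a $(1+\eps/2)\delta$-packing, with $k$ points and weight $m$, for which $\log(k+1)/m\geq(1-\eps/2)\T((1+\eps)\delta)$. Since $m\geq M(\delta)$, Proposition \ref{scaling}(i) gives $\log(k+1)\gtrsim\Gamma(\delta)$. We apply Proposition \ref{collector} with $\eps/2$ in place of $\eps$. If $k\geq k_0$ it gives \eqref{lowertail}. If $k<k_0$ then $\Gamma(\delta)$ is bounded, and \eqref{lowertail} is trivial for large $C_\eps$.

The upper bound in \eqref{mean} follows by integrating \eqref{uppertail}. The lower bound follows from \eqref{lowertail}, because $\T(\delta)\exp(-e^{c\Gamma(\delta)})\lesssim1/M(\delta)$ for every $c>0$.

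Now take $\eps=\frac12$. Since $1/M(\delta)\lesssim\T(\delta)$, the upper bound in \eqref{comparable} follows from \eqref{mean} and Proposition \ref{scaling}(i). Applying Proposition \ref{collector} to a packing with $k_0$ points supplied by Proposition \ref{scaling}(ii) shows that $\E W_{\delta,v}\gtrsim1/M(\delta)$. Together with \eqref{mean} this gives
\[\T(\delta)\lesssim\T(3\delta/2)\lesssim\E W_{\delta,v}+1/M(\delta)\lesssim\E W_{\delta,v}.\qedhere\]
\end{proof}

It remains to verify the remark on logarithmic density. The function $\varphi(x):=\log\T(e^{-x})$ is non-decreasing and grows at most linearly, by Proposition \ref{scaling}(i). Hence $\int_1^X(\varphi(x+a)-\varphi(x-a))\,dx\lesssim aX$ for large $X$, uniformly in $a\in(0,1)$. The set where the integrand exceeds $\sqrt a$ thus has upper density $\lesssim\sqrt a$. If $\Gamma(\delta)\to\infty$, letting $a\to0$ and using \eqref{mean} shows that $\E W_{e^{-x},v}/\T(e^{-x})\to1$ outside a set of $x$ of density zero.

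\section{Packings of self-similar sets}\label{selfsimilar}

From now on we work in the setting of Theorem \ref{order}. The attractor is not a point, so Theorem \ref{general} applies by Lemma \ref{bilip}, and our task is to study $\T$. As in \cite{JuMo21}, for $0<\delta<1$ let $P_\delta$ be the set of words $\jj$ with $r_\jj\leq\delta$ which have no proper prefix with this property. These words have length $\lesssim1+\log(1/\delta)$ and satisfy $r_\jj>r_{\min}\delta$, where $r_{\min}:=\min_ir_i$. Their cylinders partition $\I^{\mathbb N}$, and
\begin{equation}\label{decompose}
\mu=\sum_{\jj\in P_\delta}p_\jj(S_\jj)_*\mu.
\end{equation}
We call a letter outside $\J$ a \emph{defect}. Fix $\rho>1$ such that $\rho_i\geq\rho$ for every defect $i$. Note that $\alpha=0$ precisely when $|\J|=1$.

\subsection{The order of growth}

The next lemma weighs the size of a packing against its weight.

\begin{lma}\label{count}
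Fix $R>0$. Let $\delta$ be small and let $Y$ be a $\delta$-packing with $k$ points and weight $m$. For each $y\in Y$ choose $\jj\in P_{R\delta}$ with $y\in S_\jj F$, and let $q$ be the largest number of defects in a chosen word. Then $m\gtrsim\rho^q\delta^t$, and
\[\log(k+1)\leq\alpha\log(1/\delta)+q\log\log(1/\delta)+C(q+1),\]
where the constants depend on $R$ but not on $q$.
\end{lma}

\begin{proof}
If $y\in S_\jj F$ and $\jj\in P_{R\delta}$, then $\mu(B(y,\delta))\geq p_\jj M(1/R)$ by \eqref{decompose}. Since $p_\jj=\rho_\jj r_\jj^t\approx\rho_\jj\delta^t$, the first assertion follows.

Each set $S_\jj F$ with $\jj\in P_{R\delta}$ contains boundedly many points of $Y$, so it suffices to count the words in $P_{R\delta}$ with at most $q$ defects. The positions and values of the defects can be chosen in at most $(C\log(1/\delta))^q$ ways. Fix one choice, and consider the product probability measure on $\I^{\mathbb N}$ which puts the prescribed defects in the prescribed positions and elsewhere gives each $j\in\J$ probability $r_j^\alpha$. The words $\jj\in P_{R\delta}$ with exactly these defects define disjoint cylinders, each of measure at least $r_\jj^\alpha\gtrsim\delta^\alpha$. There are therefore $\lesssim\delta^{-\alpha}$ of them.
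\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Lemma \ref{count} gives $M(\delta)\gtrsim\delta^t$. Because $(q+1)\rho^{-q}$ is bounded, it also gives
\begin{equation}\label{Tupper}
\T(\delta)\leq\frac{\alpha\log(1/\delta)}{M(\delta)}+C\delta^{-t}\log\log(1/\delta)\lesssim\delta^{-t}\Lambda(\delta).
\end{equation}

For the reverse inequality we follow \cite{JuMo21} in using the theorem of Schief \cite{Sc94} that the open set $U$ may be chosen to meet $F$. Choose $x\in F$ and $\kappa>0$ with $B(x,\kappa)\subset U$, and put $R:=1/(\kappa r_{\min})$. For $\jj\in P_{R\delta}$ the open sets $S_\jj U$ are pairwise disjoint and contain the balls $B(S_\jj x,\delta)$. As $F\subseteq\overline U$, the set $S_\jj U$ misses $S_\kk F$ for every other $\kk\in P_{R\delta}$. The points $S_\jj x$ thus form a $\delta$-packing, and $\mu(B(S_\jj x,\delta))\leq p_\jj$ by \eqref{decompose}.

A word in $P_{R\delta}$ with at most one defect has $p_\jj\lesssim\delta^t$. At least $(R\delta)^{-\alpha}$ words in $P_{R\delta}$ have no defect, since the numbers $r_\jj^\alpha$ sum to $1$ over such words. If $|\J|=1$, then $\gtrsim\log(1/\delta)$ words have exactly one defect. We conclude that
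\begin{equation}\label{orders}
M(\delta)\approx\delta^t,\qquad\T(\delta)\approx\delta^{-t}\Lambda(\delta),\qquad\Gamma(\delta)\approx\Lambda(\delta).
\end{equation}
The bounds on $\E W_{\delta,v}$ now follow from \eqref{comparable}.

Along $\delta_n:=e^{-n}$ we have $\Gamma(\delta_n)\gtrsim\log n$. With $\eps=\frac12$, the probabilities in \eqref{lowertail} are therefore summable, and so are those in \eqref{uppertail} if $u$ is a large enough constant multiple of $\T(\delta_n)$. The Borel--Cantelli lemma and the monotonicity of $W_{\delta,v}$ in $\delta$ give the almost sure bounds.
\end{proof}

\subsection{First-order and almost sure behaviour}

To remove the factors $1\pm\eps$ from Theorem \ref{general} we need to know that thin annuli carry little mass.

\begin{lma}\label{annulus}
If $\mu$ is doubling, then there is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$ such that, for all $y\in F$, $0<\delta\leq D$ and $0<\eps\leq\frac12$,
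\[\mu(B(y,(1+\eps)\delta))\leq(1+\omega(\eps))\mu(B(y,(1-\eps)\delta)).\]
\end{lma}

\begin{proof}
The affine hull of $F$ is invariant under each $S_i$, so we may assume that it is $\R^d$. Points are $\mu$-null by \eqref{frostman}. Suppose that a sphere $\Sigma$ has $\mu(\Sigma)>0$. By martingale convergence for the event $\{\xi_0\in\Sigma\}$, there are words $\jj_n$ with $|\jj_n|\to\infty$ and $\mu(S_{\jj_n}^{-1}\Sigma)\to1$. The spheres $S_{\jj_n}^{-1}\Sigma$ meet $F$ and their radii tend to infinity, so a subsequence converges on bounded sets to a hyperplane. This hyperplane has full measure and hence contains $F$, which is a contradiction. Thus all spheres are null.

By compactness, the supremum $\omega_0(\eps)$ of the measures of the annuli
\[A_\eps(x,r):=\{x'\colon(1-\eps)r\leq|x'-x|\leq(1+\eps)r\},\qquad x\in\R^d,\quad r\leq2D/r_{\min},\]
tends to zero with $\eps$. For $\jj\in P_{\delta/(2D)}$, the set $S_\jj^{-1}A_\eps(y,\delta)$ is one of these annuli. It can have positive measure only if $S_\jj F$ meets $A_\eps(y,\delta)$, and in that case $S_\jj F\subseteq B(y,2\delta)$. So \eqref{decompose} gives $\mu(A_\eps(y,\delta))\leq\omega_0(\eps)\mu(B(y,2\delta))$, and the lemma follows by doubling.
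\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
For $\eps\leq\frac12$, a $(1-\eps)\delta$-packing with $k$ points contains a $(1+\eps)\delta$-packing with at least $k/Q$ points, where $Q$ depends only on $d$. By Lemma \ref{annulus},
\[\T((1-\eps)\delta)\leq(1+\omega(\eps))\left(\T((1+\eps)\delta)+\frac{\log Q}{M(\delta)}\right).\]
Since $\Gamma(\delta)\to\infty$, it follows that
\begin{equation}\label{continuous}
\lim_{\eps\to0}\limsup_{\delta\to0}\frac{\T((1-\eps)\delta)}{\T((1+\eps)\delta)}=1.
\end{equation}
The asymptotic for $\E W_{\delta,v}$ and the convergence in probability now follow from Theorem \ref{general}.

Along $\delta_n:=(1+\eps)^{-n}$ the probabilities in \eqref{lowertail} are summable. Monotonicity in $\delta$ and \eqref{continuous} show that $\liminf W_{\delta,v}/\T(\delta)\geq1$ almost surely, and convergence in probability forces equality. If $|\J|\geq2$ then $\Gamma(\delta_n)\gtrsim n$, so the probabilities in \eqref{uppertail} with $u=\eps\T(\delta_n)$ are also summable, and the upper limit equals $1$.

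Suppose that $|\J|=1$. The upper limit is finite by Theorem \ref{order}, and we must show that it exceeds $1$. In the rest of the proof implied constants do not depend on $\eps$, and $n$ is large. Let $\delta_n:=R^{-n}$, with $R$ a large constant, and write $W_n:=W_{\delta_n,v}$. Choose $(1+\eps)\delta_n$-packings, with $k_n$ points and weight $m_n$, such that
\[\log(k_n+1)/m_n\geq(1-\eps)\T((1+\eps)\delta_n).\]
By \eqref{orders}, the number $q$ in Lemma \ref{count} is bounded for these packings. It follows that $\log k_n\approx\log n$ and $m_n\approx\delta_n^t$, and in particular $k_nm_n\to0$. Let $\sigma_n\leq\sigma_n'\leq W_n$ be the stopping times given by Proposition \ref{collector}. By the Borel--Cantelli lemma and Theorem \ref{order}, if $R$ is large enough then almost surely
\begin{equation}\label{nested}
\sigma_n\geq(1-\eps)^2\T((1+\eps)\delta_n)\geq W_{n-1}\qquad\text{for all large }n.
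\end{equation}
Consider the events
\[E_n:=\{\sigma_n<W_{n-1}\}\cup\left\{\sigma_n'-\sigma_n>\frac{\log n}{2m_n}\right\}\in\F_{W_n}.\]
Conditioning first at the stopping time $\max\{\sigma_n,W_{n-1}\}$, we see from Proposition \ref{collector} that $\P(E_n\mid\F_{W_{n-1}})\geq1/(2n)$. By L\'evy's conditional Borel--Cantelli lemma, almost surely infinitely many $E_n$ occur. In view of \eqref{nested}, infinitely often
\[W_n\geq(1-\eps)^2\T((1+\eps)\delta_n)+\frac{\log n}{2m_n}.\]
The last term is $\gtrsim\T(\delta_n)$, uniformly in $\eps$. Choosing $\eps$ small and using \eqref{continuous} completes the proof.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem \ref{constant}]
A ball of radius less than $g$ centred in $S_iF$ meets no other set $S_jF$. By induction on the length of $\jj$,
\begin{equation}\label{exact}
\mu(B(S_\jj y,\delta))=p_\jj\mu(B(y,\delta/r_\jj))\qquad\text{whenever }y\in F\text{ and }\delta/r_\jj<g.
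\end{equation}
Put $R:=2/(gr_{\min})$. If $y\in S_\jj F$ with $\jj\in P_{R\delta}$, then \eqref{exact} gives $\mu(B(y,2\delta))\leq p_\jj$ and $\mu(B(y,\delta))\geq p_\jj M(1/R)$. Thus $\mu$ is doubling, and by Theorem \ref{strong} it suffices to evaluate $\T$.

Let $\phi(r):=r^{-t}M(r)$ for $0<r<g$. This function is bounded away from $0$ and $\infty$ by \eqref{orders}, and is uniformly continuous in $\log r$ by Lemma \ref{annulus}. By \eqref{exact} we have $\phi(r_jr)\leq\phi(r)$ for $j\in\J$. If $G$ is cyclic, the semigroup generated by $\{r_j\colon j\in\J\}$ contains all sufficiently small elements of $G$. Otherwise $G=(0,\infty)$, and the ratios of consecutive elements of this semigroup tend to $1$. In both cases $\phi$ converges along each coset of $G$ to its infimum over that coset. By uniform continuity the convergence is uniform over cosets and the limit is continuous. Hence $\Phi$ is positive, continuous and $G$-invariant, and
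\begin{equation}\label{phi}
\phi(r)\geq\Phi(r),\qquad\lim_{r\to0}\phi(r)/\Phi(r)=1.
\end{equation}

Let $\jj$ be a word with $\delta/r_\jj<g$, and let $\kk$ be the word formed by its defects. Then $\rho_\jj=\rho_\kk$ and $r_\jj/r_\kk\in G$, so that \eqref{exact} and \eqref{phi} give
\begin{equation}\label{piece}
\inf_{y\in S_\jj F}\mu(B(y,\delta))=\rho_\kk\delta^t\phi(\delta/r_\jj)\geq\rho_\kk\Phi(\delta/r_\kk)\delta^t,
\end{equation}
with asymptotic equality as $\delta/r_\jj\to0$.

If $|\J|\geq2$, the required upper bound for $\T$ follows from \eqref{Tupper} and \eqref{phi}. If $|\J|=1$, apply Lemma \ref{count} with the present value of $R$, and apply \eqref{piece} to a chosen word with the largest number of defects. This shows that every $\delta$-packing satisfies, for some possibly empty word $\kk$ of defects,
\[\frac{\log(k+1)}m\leq\frac{|\kk|\log\log(1/\delta)+C(|\kk|+1)}{\rho_\kk\Phi(\delta/r_\kk)}\,\delta^{-t}.\]
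Since $\rho_\kk\geq\rho^{|\kk|}$, this is the required upper bound up to an error $O(\delta^{-t})$. For the same reason, the maximum in the theorem may be restricted to a finite set of words independent of $\delta$.

For the lower bounds, fix $\eps\in(0,1)$ and a possibly empty word $\kk$ of defects. Let $\mathcal W$ be a family of words $\jj$ with $r_\jj\geq\delta^{1-\eps}$, none a prefix of another, in each of which the defects spell $\kk$. The sets $S_\jj F$, $\jj\in\mathcal W$, are at mutual distances at least $g\delta^{1-\eps}$, which exceeds $2\delta$ for small $\delta$. Taking from each a point which nearly attains the infimum in \eqref{piece}, we obtain
\[\T(\delta)\geq(1-o(1))\frac{\log|\mathcal W|}{\rho_\kk\Phi(\delta/r_\kk)}\,\delta^{-t}.\]
If $|\J|\geq2$, let $\mathcal W$ consist of the words without defects in $P_{\delta^{1-\eps}/r_{\min}}$. There are $\gtrsim\delta^{-\alpha(1-\eps)}$ of these, and we let $\eps\to0$. If $\J=\{j\}$ and $\kk=k_1\cdots k_q$, take $\eps=\frac12$ and let $\mathcal W$ consist of the words $j^{a_1}k_1\cdots j^{a_q}k_q$ with $0\leq a_l\leq c\log(1/\delta)$, where $c=c(q)>0$ is small. Then $\log|\mathcal W|\sim q\log\log(1/\delta)$, and we maximise over $\kk$.
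\end{proof}

\section{Directions for further work}\label{future}

Our results stop short in several places. We do not know whether \eqref{comparable} survives without \eqref{frostman}, that is, for contractions which may collapse parts of the attractor. Our hypotheses also do not contain those of \cite{BaJuKo23}, where only one-sided mixing is required, or those of \cite{JuTo25}, which allow infinitely many branches and branches that are not full.

Under the OSC alone, a ball of small measure may lie next to a much heavier piece of the attractor. For this reason we have proved that $\E W_{\delta,v}\sim\T(\delta)$ through all scales only for doubling measures, and have evaluated the leading constant only under strong separation. It would be interesting to decide whether $\delta^t\T(\delta)/\Lambda(\delta)$ can fail to be asymptotically periodic in $\log\delta$ when pieces touch. One may also ask for the distribution of the fluctuations of $W_{\delta,v}$, and whether the expected blanket time of \cite{JuTo26} has order $\T(\delta)$ for every Gibbs measure.

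\begin{thebibliography}{99}

\bibitem{Al22} D. Aldous, Covering a compact space by fixed-radius or growing random balls. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 755--767.

\bibitem{AlSp16} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition. Wiley, 2016.

\bibitem{BaJuKo23} B. B\'ar\'any, N. Jurga and I. Kolossv\'ary, On the convergence rate of the chaos game. \emph{Int. Math. Res. Not. IMRN} 2023, no.~5, 4456--4500.

\bibitem{Ba88} M. F. Barnsley, \emph{Fractals Everywhere}. Academic Press, 1988.

\bibitem{Bo75} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem{FeLa09} D.-J. Feng and K.-S. Lau, Multifractal formalism for self-similar measures with weak separation condition. \emph{J. Math. Pures Appl.} 92 (2009), 407--428.

\bibitem{Hu81} J. E. Hutchinson, Fractals and self-similarity. \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

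\bibitem{JuMo21} N. Jurga and I. D. Morris, How long is the Chaos Game? \emph{Bull. Lond. Math. Soc.} 53 (2021), 1749--1765. We quote the July 2020 version, arXiv:2007.11517.

\bibitem{JuTo25} N. Jurga and M. Todd, Cover times in dynamical systems. \emph{Israel J. Math.}, published online; arXiv:2204.05008.

\bibitem{JuTo26} N. Jurga and M. Todd, Dynamical blanket times. arXiv:2606.18926.

\bibitem{Ma88} P. Matthews, Covering problems for Markov chains. \emph{Ann. Probab.} 16 (1988), 1215--1228.

\bibitem{Mo90} T. F. M\'ori, More on the waiting time till each of some given patterns occurs as a run. \emph{Canad. J. Math.} 42 (1990), 915--932.

\bibitem{Pe23} M. D. Penrose, Random Euclidean coverage from within. \emph{Probab. Theory Related Fields} 185 (2023), 747--814.

\bibitem{ReSa16} A. Reznikov and E. B. Saff, The covering radius of randomly distributed points on a manifold. \emph{Int. Math. Res. Not. IMRN} (2016); arXiv:1504.03029.

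\bibitem{Sc94} A. Schief, Separation properties for self-similar sets. \emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.

\bibitem{Zh24} B. Zhao, Almost sure convergence of cover times for $\psi$-mixing systems. arXiv:2412.17425.

\end{thebibliography}

\end{document}
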